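\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{booktabs,microtype,array}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathsf Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{An Elementary Proof of the Critical Rates\\ for Locally Private Distribution Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Liu, Chang, and Hu on locally private distribution estimation at critical query smoothness. With $n$ users, privacy budget $0<\varepsilon\le1$, and $N=n\varepsilon^2$, the theorem states that the minimax risk over a Sobolev density ball, in the metric dual to $B^d_{2,q}$, has order $N^{-1/2}(\log N)^{3/2-1/q}$. Our lower bound gives each Fourier coefficient three possible values and compares the three likelihoods one transcript at a time, using $(b+x)(b-x)=b^2-x^2$. It needs no Fisher information, van Trees inequality, or divergence between distributions. Our upper bound asks each user for one randomized bit about one coefficient and uses only fourth moments. The proof covers every $1\le q\le\infty$, expected and squared loss, a proper output common to all $q$, and blackboard interaction under a total budget per user. It also shows that the same rate holds over all probability measures on the torus.
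\end{abstract}

\section{Introduction}
\label{sec:introduction}

In the local model of differential privacy, a statistician learns about a distribution on the torus $\T^d$ from the randomized messages of $n$ users, each protected at level $\varepsilon$. One way to judge the estimate is by its largest error over a class of smooth test functions. \citet{Albert} determined the minimax rate for Sobolev tests except at smoothness $d$, where their bounds differ by a power of $\log N$, with $N=n\varepsilon^2$. \citet{LCH} settled this critical case. For the integral probability metric $d_q$ whose tests form the unit ball of $B^d_{2,q}$, and for a Sobolev density ball $\mathcal F_\beta(R)$, they proved
\[
\inf_{Q,\widehat P}\ \sup_{f\in\mathcal F_\beta(R)}\E_f\,d_q(\widehat P,f)
\asymp\frac{(\log N)^{3/2-1/q}}{\sqrt N},\qquad 1\le q\le\infty,
\]
where $Q$ ranges over interactive private protocols. Theirs is the only proof we know of. This paper gives a shorter one with more elementary tools.

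The main change is in the lower bound. When the density is affine in a parameter $\theta$, the likelihood of a transcript is a product of $n$ affine functions of $\theta$. Let one coordinate take the values $-a,0,a$, with likelihoods $L_-,L_\circ,L_+$. Multiplying out factor by factor gives $L_+L_-=wL_\circ^2$, where $1-w$ is at most $4a^2$ times a sum of squared slopes. Unless those slopes are large, the two endpoints together are about as likely as the midpoint, or more so. The estimate cannot be close to both the midpoint and an endpoint, so it must err. Privacy and Bessel's inequality bound the sum of all squared slopes by $4N$, and adding up the coordinates finishes the proof.

For the upper bound, we give each Fourier coefficient its own group of users. The coefficient errors are then independent, so the squared error of a dyadic block has relative variance inversely proportional to the size of the block. The standard deviations form a geometric series, which controls the largest block error. The transcript takes finitely many values, so every estimator is measurable. Smoothness of the density is never used. Table~\ref{tab:comparison} sets the two proofs side by side.

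\begin{table}[ht]
\centering
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.20\linewidth}>{\raggedright\arraybackslash}p{0.39\linewidth}>{\raggedright\arraybackslash}p{0.33\linewidth}@{}}
\toprule
Step & \citet{LCH} & This paper\\
\midrule
Release & Ellipsoid scaling and spherical randomization with public directions & One biased coin per user\\
\addlinespace
Largest block error & Sub-Gaussian norms, sphere nets, tail integration & Fourth moments\\
\addlinespace
Proper output & Borel selection from a countable dense family & One choice for each bit string\\
\addlinespace
Use of privacy & Trace bound for the transcript's Fisher information at every parameter & Bessel's inequality at the uniform density\\
\addlinespace
Lower bound on risk & Cosine-squared prior, van Trees, clipping, weighted Cauchy--Schwarz & Three-point prior and a difference of squares\\
\bottomrule
\end{tabular}
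\caption{The steps in which the two proofs differ.}
\label{tab:comparison}
\end{table}

Several ideas are taken from \citet{LCH}. These are the reduction to dyadic blocks, the sizes of the perturbations in the lower bound, the minimum-distance fit in the largest block error, and the observation that larger blocks concentrate better. The release is assembled from known parts. The one-bit randomizer descends from \citet{Warner} and appears for bounded means in \citet{Ding}. Reporting a single Fourier coefficient and dividing users among resolutions appear in \citet{CKS18} and \citet{CKS19}, respectively.

Bounding risk one coordinate at a time is the method of \citet{Assouad}. Private versions on the binary cube were developed by \citet{DJW}, \citet{DR}, and \citet{ACST}; they proceed through bounds on distances between mixtures of transcript laws. The product form of a blackboard likelihood is the fact behind the cut-and-paste lemma of \citet{BJKS}, and it is standard in distributed estimation \citep{HOW}. Our bound on the slopes is the score estimate in the proof of \citet[Proposition~2]{BCO}, taken at the uniform density. Both facts also enter the proof of \citet{LCH}, and we prove both below. What we add is the three-point comparison in Lemma~\ref{lem:three}, which passes directly from these facts to absolute error with unequal coordinate weights.

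Section~\ref{sec:model} fixes the model, and Section~\ref{sec:theory} states the theorem. Sections~\ref{sec:upper} and~\ref{sec:lower} prove its two halves. Appendices~\ref{app:duality} and~\ref{app:product} supply the two standard facts they use. Appendix~\ref{app:sphere} shows that the fourth-moment argument also applies to the particular release of \citet{LCH}.

\section{Protocols, densities, and loss}
\label{sec:model}

User $i\in\{1,\ldots,n\}$ holds $X_i$, where $X_1,\ldots,X_n$ are independent with a common law on $\T^d=\R^d/\mathbb Z^d$. A \emph{finite public blackboard protocol} starts from a public random seed and runs for a fixed finite number of steps. At each step the public history names a speaker, either a user or the statistician. The speaker appends a message whose law depends only on the history and on the speaker's private state. The state $\omega_i$ of user $i$ consists of $X_i$ and private coins, and the state $\omega_0$ of the statistician consists of coins alone. The seed and coins are jointly independent of the data, and different parties' coins are independent given the seed. All spaces are standard Borel. A user may speak many times, and a protocol that stops early is padded with empty messages.

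The transcript $\Z$ is the final history, including the seed. Let $Q(\cdot\mid x_1,\ldots,x_n)$ be its law given the data. The protocol belongs to $\mathcal Q^{\mathrm{BB}}_\varepsilon(n)$ if
\begin{equation}
Q(B\mid x)\le e^\varepsilon Q(B\mid x')
\label{eq:privacy}
\end{equation}
for all events $B$ and all data sets $x,x'$ that differ in one entry. An estimate is a measurable function of $\Z$. This includes randomized estimates, whose coins can be added to the seed. We always take $0<\varepsilon\le1$ and write $N=n\varepsilon^2$.

For $\beta>0$ and $R>1$, let $\mathcal F_\beta(R)$ be the set of probability densities $f$ on $\T^d$ whose Fourier coefficients $f_k$ satisfy
\[
\|f\|_{H^\beta}^2=\sum_{k\in\mathbb Z^d}(1+4\pi^2|k|_2^2)^\beta|f_k|^2\le R^2 .
\]
We identify an integrable function with the measure that has it as density.

Block $\ell\ge0$ consists of the frequencies with $2^\ell\le|k|_\infty<2^{\ell+1}$. There are $D_\ell=(2^{\ell+2}-1)^d-(2^{\ell+1}-1)^d$ of them. Each pair $\pm k$ contributes $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$ to a real orthonormal system $v_\ell=(\psi_{\ell1},\ldots,\psi_{\ell D_\ell})$. With $\rho_\ell=2^{-d\ell}$, we have
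\begin{equation}
1\le\rho_\ell D_\ell\le4^d,\qquad
|\psi_{\ell j}(x)|\le\sqrt2,\qquad
\rho_\ell\|v_\ell(x)\|_2=\rho_\ell\sqrt{D_\ell}\le2^d\,2^{-d\ell/2}.
\label{eq:blocks}
\end{equation}
For a finite signed measure $\mu$, put $\theta_\ell(\mu)=\int v_\ell\,d\mu\in\R^{D_\ell}$.

We use the same norm on $B^d_{2,q}$ and the same loss as \citet{LCH}:
\[
\|h\|_{\mathcal G_q}=\Bigl|\int h\Bigr|+\bigl\|(\rho_\ell^{-1}\|\theta_\ell(h)\|_2)_{\ell\ge0}\bigr\|_{\ell_q},
\qquad
d_q(\mu,\nu)=\sup_{\|h\|_{\mathcal G_q}\le1}\Bigl|\int h\,d(\mu-\nu)\Bigr|.
\]
Define $r$ by $1/q+1/r=1$. For finite signed measures of total mass one, H\"older's inequality gives
\begin{equation}
d_q(\mu,\nu)=\bigl\|(t_\ell)_{\ell\ge0}\bigr\|_{\ell_r},
\qquad t_\ell=t_\ell(\mu,\nu)=\rho_\ell\|\theta_\ell(\mu)-\theta_\ell(\nu)\|_2;
\label{eq:duality}
\end{equation}
see Appendix~\ref{app:duality}. Hence, for every integer $K\ge1$,
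\begin{equation}
K^{-1/q}\sum_{\ell<K}t_\ell\ \le\ d_q(\mu,\nu)\ \le\ K^{1-1/q}\max_{\ell<K}t_\ell+\sum_{\ell\ge K}t_\ell .
\label{eq:sandwich}
\end{equation}

\section{Minimax rates at critical smoothness}
\label{sec:theory}

The following is Theorem~1 of \citet{LCH}.

\begin{theorem}[Liu, Chang, and Hu]
\label{thm:main}
Let $d\ge1$, $\beta>0$, $R>1$, $1\le q\le\infty$, and $p\in\{1,2\}$. For $0<\varepsilon\le1$ and $N=n\varepsilon^2\ge N_0$,
\[
\inf_{Q\in\mathcal Q^{\mathrm{BB}}_\varepsilon(n),\,\widehat P}\ \sup_{f\in\mathcal F_\beta(R)}\E_f\,d_q(\widehat P,f)^p
\asymp N^{-p/2}(\log N)^{p(3/2-1/q)},
\]
where $\widehat P$ ranges over all estimates with values in the probability measures on $\T^d$. The implied constants and $N_0$ do not depend on $n$ or $\varepsilon$. One noninteractive protocol and one estimate with values in $\mathcal F_\beta(R)$ attain the upper bound for all $q$ and both $p$.
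\end{theorem}

We prove the two halves in the following forms.

\begin{proposition}[Upper bound for any class]
\label{prop:upper}
Let $N\ge4^d$, and let $\mathcal P$ be any nonempty set of probability measures on $\T^d$. The noninteractive release of Section~\ref{sec:upper}, which depends only on $n,\varepsilon,d$, admits an estimate $\widehat P\in\mathcal P$ such that, for all $1\le q\le\infty$,
\[
\sup_{P\in\mathcal P}\E_P\,d_q(\widehat P,P)^2\le C_d\,\frac{(\log N)^{3-2/q}}{N}.
\]
\end{proposition}

\begin{proposition}[Lower bound]
\label{prop:lower}
Let $N\ge N_0(d,\beta,R)$ and $J=\lfloor\log_2N/(4\beta+6d)\rfloor$. For every $Q\in\mathcal Q^{\mathrm{BB}}_\varepsilon(n)$, every estimate $\widehat P$, and all $1\le q\le\infty$,
\[
\sup_{f\in\mathcal F_\beta(R)}\E_f\,d_q(\widehat P,f)\ge\frac{J^{3/2-1/q}}{60\sqrt N}.
\]
\end{proposition}

Theorem~\ref{thm:main} follows by taking $\mathcal P=\mathcal F_\beta(R)$ and using $(\E d_q)^2\le\E d_q^2$. The resulting constants depend only on $d,\beta,R$. The original statement also names a specific procedure that attains the rate, and Appendix~\ref{app:sphere} proves that assertion as well.

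\section{A release with one coefficient per user}
\label{sec:upper}

This section proves Proposition~\ref{prop:upper}. Here $C$ denotes constants that depend only on $d$.

Let $K\ge1$ be the largest integer with $K2^{d(K+1)}\le N$, and put $\delta=\sqrt{K/N}$. By \eqref{eq:blocks} and the maximality of $K$,
\begin{equation}
K\le\log_2N,\qquad KD_\ell\le N\le n\quad(\ell<K),\qquad 2^{-dK}<4^d(K+1)/N\le C\delta^2 .
\label{eq:cutoff}
\end{equation}
We divide the users equally among the first $K$ blocks, and then equally among the coefficients in each block.
\begin{enumerate}
\item Each index $(\ell,j)$ with $\ell<K$ receives its own group of $n_\ell=\lfloor n/(KD_\ell)\rfloor\ge n/(2KD_\ell)$ users. Any remaining users are silent.
\item User $i$ in group $(\ell,j)$ sends $B_i\in\{-1,1\}$ with
$\Prob(B_i=\pm1\mid X_i)=\frac12\bigl(1\pm\frac{\varepsilon}{5}\psi_{\ell j}(X_i)\bigr)$.
\item The statistician computes the average $Y_{\ell j}$ of $5B_i/\varepsilon$ over group $(\ell,j)$.
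\end{enumerate}
Since $\sqrt2/5<1/3$, changing $X_i$ changes the probability of either bit by a factor of at most $(1+\varepsilon/3)/(1-\varepsilon/3)\le1+\varepsilon\le e^\varepsilon$. Thus \eqref{eq:privacy} holds.

Measure the fit of a candidate $\mu$ by
\[
\Phi(\mu)=\max_{\ell<K}\rho_\ell\|Y_\ell-\theta_\ell(\mu)\|_2 .
\]
For each of the finitely many bit strings, choose $\widehat P\in\mathcal P$ with $\Phi(\widehat P)\le\inf_{\mathcal P}\Phi+\delta$. This defines a measurable estimate that does not involve $q$.

Let $P\in\mathcal P$ be the true law. The errors $e_{\ell j}=\rho_\ell(Y_{\ell j}-\theta_{\ell j}(P))$ are independent. Each is an average of $n_\ell$ independent centered variables bounded by $10\rho_\ell/\varepsilon$. Expanding the fourth power and using $\rho_\ell D_\ell\le4^d$ gives
\[
\E e_{\ell j}^4\le\frac{3(10\rho_\ell/\varepsilon)^4}{n_\ell^2}\le\frac{C\delta^4}{D_\ell^2}.
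\]
Therefore the squared block errors $S_\ell=\sum_je_{\ell j}^2$ satisfy
\begin{equation}
\E S_\ell\le C\delta^2,\qquad \Var S_\ell\le C\delta^4/D_\ell .
\label{eq:moments}
\end{equation}
Since $D_\ell\ge2^{d\ell}$, the standard deviations are summable, and
\begin{equation}
\E\max_{\ell<K}S_\ell\le\max_{\ell<K}\E S_\ell+\sum_{\ell<K}\sqrt{\Var S_\ell}\le C\delta^2 .
\label{eq:max}
\end{equation}
In other words, $\E\Phi(P)^2\le C\delta^2$.

For $\ell<K$, the triangle inequality gives $t_\ell(\widehat P,P)\le\Phi(\widehat P)+\Phi(P)\le2\Phi(P)+\delta$. For the other blocks we use only that $\widehat P$ and $P$ are probability measures. By \eqref{eq:blocks} and \eqref{eq:cutoff},
\[
\sum_{\ell\ge K}t_\ell(\widehat P,P)\le2^{d+1}\sum_{\ell\ge K}2^{-d\ell/2}\le C\delta .
\]
Now \eqref{eq:sandwich} yields $d_q(\widehat P,P)\le K^{1-1/q}(2\Phi(P)+C\delta)$. Hence $\E d_q(\widehat P,P)^2\le CK^{3-2/q}/N$, which proves Proposition~\ref{prop:upper}.\qed

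\section{A three-point lower bound for interactive protocols}
\label{sec:lower}

Fix $Q\in\mathcal Q^{\mathrm{BB}}_\varepsilon(n)$. Let $\psi=(\psi_1,\ldots,\psi_m)$ be bounded orthonormal functions on $\T^d$ with mean zero, and put $f_\theta=1+\langle\theta,\psi\rangle$ for $\theta\in\R^m$. Write $\Prob_0$ and $\E_0$ for the experiment with uniformly distributed data. The protocol enters the argument only through the vectors
\[
c_i=(c_{i1},\ldots,c_{im})=\E_0[\psi(X_i)\mid\Z],\qquad 1\le i\le n .
\]

\begin{lemma}[Product likelihood]
\label{lem:product}
If $f_\theta\ge0$, the law of $\Z$ under $f_\theta$ has density
$L_\theta=\prod_{i=1}^n(1+\langle\theta,c_i\rangle)$
with respect to its law under $\Prob_0$. Moreover, $\|c_i\|_2\le2\varepsilon$ almost surely.
\end{lemma}

The first assertion holds because the observations stay independent given the transcript, and the second comes from Bessel's inequality. Appendix~\ref{app:product} gives the details. The next lemma is the heart of the proof.

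\begin{lemma}[Three-point inequality]
\label{lem:three}
Let $a_1,\ldots,a_m>0$, and suppose that $f_\theta\ge1/2$ for all $\theta\in\Theta=\prod_j\{-a_j,0,a_j\}$. Let $\E_\Pi$ denote expectation when $\theta$ is uniform on $\Theta$ and the data are drawn from $f_\theta$. Then every real-valued estimate $\widehat\theta_j(\Z)$ of the coordinates satisfies
\[
\sum_{j=1}^m\frac{\E_\Pi|\widehat\theta_j-\theta_j|}{a_j^3}\ \ge\ \frac13\sum_{j=1}^m\frac1{a_j^2}-16N .
\]
\end{lemma}

\begin{proof}
Put $I_j=\sum_ic_{ij}^2$. By Lemma~\ref{lem:product}, $\sum_jI_j\le4N$. Also, $1+\langle\theta,c_i\rangle=\E_0[f_\theta(X_i)\mid\Z]\ge1/2$ for all $i$ and all $\theta\in\Theta$. We discard the null set of transcripts on which one of these finitely many inequalities fails.

Fix a transcript, an index $j$, and all coordinates of $\theta$ other than $\theta_j$. The likelihoods at $\theta_j=0$ and $\theta_j=\pm a_j$ have the form
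\[
L_\circ=\prod_ib_i,\qquad L_\pm=\prod_i(b_i\pm a_jc_{ij}),
\]
with every factor at least $1/2$. Consequently
\begin{equation}
w:=\frac{L_+L_-}{L_\circ^2}=\prod_i\Bigl(1-\frac{a_j^2c_{ij}^2}{b_i^2}\Bigr)
\quad\text{satisfies}\quad 0<w\le1,\qquad w\ge1-4a_j^2I_j ,
\label{eq:w}
\end{equation}
where we used $\prod_i(1-x_i)\ge1-\sum_ix_i$ for $x_i\in[0,1]$. In particular, $L_\circ\ge wL_\circ$ and $L_++L_-\ge2\sqrt w\,L_\circ\ge wL_\circ$. The number $y=\widehat\theta_j(\Z)$ is at distance at least $(a_j-|y|)_+$ from both $a_j$ and $-a_j$. Thus
\begin{equation}
|y|\,L_\circ+|y-a_j|\,L_++|y+a_j|\,L_-
\ \ge\ \bigl(|y|+(a_j-|y|)_+\bigr)wL_\circ
\ \ge\ a_j(1-4a_j^2I_j)L_\circ .
\label{eq:pointwise}
\end{equation}

Sum \eqref{eq:pointwise} over the other coordinates, multiply by $3^{-m}$, and apply $\E_0$. Since $\E_\Pi G(\theta,\Z)=3^{-m}\sum_\theta\E_0[G(\theta,\Z)L_\theta]$, the result is
\[
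\E_\Pi|\widehat\theta_j-\theta_j|
\ \ge\ a_j\,\E_\Pi\bigl[\mathbf1_{\{\theta_j=0\}}(1-4a_j^2I_j)\bigr]
\ \ge\ \frac{a_j}3-4a_j^3\,\E_\Pi I_j .
\]
Divide by $a_j^3$, sum over $j$, and use $\sum_jI_j\le4N$.
\end{proof}

The last display shows why the prior includes the value zero. The comparison \eqref{eq:w} is made relative to a midpoint that changes with $j$. Because these midpoints all belong to the prior, every $I_j$ can be averaged under the same law, and the bound on $\sum_jI_j$ applies however the protocol adapts to earlier messages.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Take for $\psi$ all the functions $\psi_{\ell j}$ with $\ell<J$. Give each coordinate in block $\ell$ the width
\[
a_\ell=\alpha\sqrt{D_\ell},\qquad \alpha=\tfrac1{10}\sqrt{J/N}.
\]
We have $\|\psi_{\ell j}\|_\infty+\|\psi_{\ell j}\|_{H^\beta}\le C2^{\beta\ell}$, where $C$ now depends on $d$ and $\beta$. By the triangle inequality and the choice of $J$, every $\theta\in\Theta$ satisfies
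\[
\|f_\theta-1\|_\infty+\|f_\theta-1\|_{H^\beta}
\le C\alpha\sum_{\ell<J}D_\ell^{3/2}2^{\beta\ell}
\le C\alpha\,2^{(\beta+3d/2)J}
\le C\sqrt J\,N^{-1/4}.
\]
Choose $N_0$ so that, for $N\ge N_0$, we have $J\ge1$ and the right side is at most $\min\{1/2,R-1\}$. Then $f_\theta\ge1/2$ and $f_\theta\in\mathcal F_\beta(R)$ throughout $\Theta$.

Apply Lemma~\ref{lem:three} to $\widehat\theta_\ell=\theta_\ell(\widehat P)$. Since $\rho_\ell\ge1/D_\ell$, the Cauchy--Schwarz inequality gives
\[
t_\ell(\widehat P,f_\theta)\ge D_\ell^{-3/2}\|\widehat\theta_\ell-\theta_\ell\|_1
=\alpha^3\,\frac{\|\widehat\theta_\ell-\theta_\ell\|_1}{a_\ell^3}.
\]
Also $\sum_{\ell<J}D_\ell/a_\ell^2=J/\alpha^2=100N$. The lemma therefore yields
\[
\E_\Pi\sum_{\ell<J}t_\ell(\widehat P,f_\theta)\ge\alpha^3\Bigl(\frac13-\frac{16}{100}\Bigr)\frac J{\alpha^2}\ge\frac{J\alpha}6 .
\]
By \eqref{eq:sandwich}, $\E_\Pi d_q(\widehat P,f_\theta)\ge J^{1-1/q}\alpha/6=J^{3/2-1/q}/(60\sqrt N)$. The worst-case risk over $\mathcal F_\beta(R)$ is at least this average.
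\end{proof}

\section{Discussion}

Propositions~\ref{prop:upper} and~\ref{prop:lower} determine the minimax rate for every class of probability measures that contains some $\mathcal F_\beta(R)$ with $R>1$, and the estimate stays in the class. \citet[Corollary~2]{LCH} reach this conclusion for densities with a known $L^2$ bound. Here the law need not have a density. In exchange, the release estimates about $N/\log N$ coefficients, where theirs uses $O(\sqrt N)$.

We make no claim about the cost of computing the minimum-distance fit for a general class. The results of \citet{LCH} on finite-dimensional postprocessing, distribution functions, quantiles, and transport are separate from Theorem~\ref{thm:main} and are not treated here.

\appendix

\section{Block duality}
\label{app:duality}

We verify \eqref{eq:duality}. If $\|h\|_{\mathcal G_q}\le1$, then $\|\theta_\ell(h)\|_2\le\rho_\ell$ for every $\ell$. By \eqref{eq:blocks}, the series $h=\int h+\sum_\ell\langle\theta_\ell(h),v_\ell\rangle$ converges uniformly. Its sum is the continuous representative of $h$ used in the definition of $d_q$. Since $\mu-\nu$ has mass zero, integration term by term gives
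\[
\int h\,d(\mu-\nu)=\sum_{\ell\ge0}\bigl\langle\rho_\ell^{-1}\theta_\ell(h),\ \rho_\ell\theta_\ell(\mu-\nu)\bigr\rangle .
\]
The Cauchy--Schwarz and H\"older inequalities bound the absolute value by $\|(t_\ell)\|_{\ell_r}$. Conversely, take finitely many nonzero $\lambda_\ell\ge0$ with $\|\lambda\|_{\ell_q}\le1$. Let $h$ have mean zero, and let $\rho_\ell^{-1}\theta_\ell(h)$ have length $\lambda_\ell$ and point along $\theta_\ell(\mu-\nu)$. The integral is then $\sum_\ell\lambda_\ell t_\ell$, whose supremum over such $\lambda$ is $\|(t_\ell)\|_{\ell_r}$ for every $1\le q\le\infty$.

\section{The product likelihood}
\label{app:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We first show that, under $\Prob_0$, the private states $\omega_0,\ldots,\omega_n$ are independent given the history at every step. This holds for the seed. Suppose it holds for the history $H$, and work on the $H$-measurable event that party $i$ sends the next message $M$. The law of $M$ given $H$ and all states depends only on $(H,\omega_i)$. Hence, for bounded measurable $\phi,g_0,\ldots,g_n$,
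\[
\E_0\Bigl[\phi(M)\prod_kg_k(\omega_k)\Bigm|H\Bigr]
=\E_0[\phi(M)g_i(\omega_i)\mid H]\prod_{k\ne i}\E_0[g_k(\omega_k)\mid H].
\]
As $\phi$ is arbitrary,
\[
\E_0\Bigl[\prod_kg_k(\omega_k)\Bigm|H,M\Bigr]
=\E_0[g_i(\omega_i)\mid H,M]\prod_{k\ne i}\E_0[g_k(\omega_k)\mid H].
\]
So the conditional law given $(H,M)$ is again a product, which completes the induction.

The law of $\Z$ given the data does not depend on $\theta$. The joint law of the data and $\Z$ under $f_\theta$ therefore has density $\prod_if_\theta(X_i)$ with respect to $\Prob_0$. Conditioning on $\Z$ gives
\[
L_\theta=\E_0\Bigl[\prod_if_\theta(X_i)\Bigm|\Z\Bigr]=\prod_i\E_0[f_\theta(X_i)\mid\Z]=\prod_i(1+\langle\theta,c_i\rangle).
\]

For the norm bound, fix $i$ and a transcript event $B$ with $\Prob_0(B)>0$. Given $B$, the observation $X_i$ has density
\[
g(x)=\frac1{\Prob_0(B)}\int Q(B\mid x,x_{-i})\,dx_{-i}.
\]
By \eqref{eq:privacy}, any two values of $g$ are within a factor $e^\varepsilon$. Since $\int g=1$, it follows that $|g-1|\le e^\varepsilon-1\le2\varepsilon$. Bessel's inequality now gives
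\[
\bigl\|\E_0[c_i\mid B]\bigr\|_2=\Bigl\|\int\psi\,(g-1)\Bigr\|_2\le\|g-1\|_{L^2}\le2\varepsilon .
\]
For a unit vector $u$, the event $B=\{\langle u,c_i\rangle>2\varepsilon\}$ would violate this bound if it had positive probability. Letting $u$ run through a countable dense subset of the sphere shows that $\|c_i\|_2\le2\varepsilon$ almost surely.
\end{proof}

\section{Fourth moments for the spherical release}
\label{app:sphere}

This appendix is not needed for the minimax rate. It shows that the procedure in Section~4 of \citet{LCH} also satisfies \eqref{eq:moments}, and so attains the rate.

Their procedure is as follows. For $N\ge2$, put
\[
K=\Bigl\lceil\frac{\log_2N}{2(\beta+d)}\Bigr\rceil,\qquad
m=\sum_{\ell<K}D_\ell,\qquad
\Lambda=\sum_{\ell<K}\rho_\ell D_\ell\le4^dK,\qquad
\kappa=\tanh(\varepsilon/2)\ge\varepsilon/3 .
\]
Let $u(x)\in\R^m$ have blocks $\sqrt{\rho_\ell/(2\Lambda)}\,v_\ell(x)$, so that $\|u(x)\|_2\le1$. User $i$ receives an independent public direction $U_i$, uniform on the unit sphere of $\R^m$, and sends $B_i\in\{-1,1\}$ with conditional mean $\kappa\|u(X_i)\|_2\sign\langle U_i,u(X_i)\rangle$. This is private because $(1+\kappa)/(1-\kappa)=e^\varepsilon$. Let $\zeta$ be one coordinate of $U_i$, let $\gamma=\E|\zeta|$, and let $U_{i\ell}$ be block $\ell$ of $U_i$. The decoder is
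\[
W_{i\ell}=\frac{\sqrt{2\Lambda\rho_\ell}}{\kappa\gamma}B_iU_{i\ell},\qquad
\overline W_\ell=\frac1n\sum_iW_{i\ell},\qquad
Y=1+\sum_{\ell<K}\rho_\ell^{-1}\langle\overline W_\ell,v_\ell\rangle .
\]
The output $\widehat f$ is the first member of a fixed $L^2$-dense sequence $(g_k)$ in $\mathcal F_\beta(R)$ for which $d_1(Y,g_k)$ is within $N^{-1/2}$ of its infimum over $k$. It is measurable because each $d_1(Y,g_k)$ is continuous in $\overline W$.

Put $\delta=\sqrt{K/N}$. Rotation invariance gives $\E[B_iU_i\mid X_i]=\kappa\gamma u(X_i)$, so $\E W_{i\ell}=\rho_\ell\theta_\ell(f)$. We have $\E\zeta^2=1/m$ and $\E\zeta^4=3/(m(m+2))$. H\"older's inequality then gives $\gamma^2\ge(\E\zeta^2)^3/\E\zeta^4\ge1/(3m)$. Fix $\ell<K$ and let $s^2=2\Lambda\rho_\ell/(\kappa^2\gamma^2m)$. Since $B_i^2=1$,
\[
\E W_{i\ell}W_{i\ell}^{\mathsf T}=s^2I,\qquad
\E\|W_{i\ell}\|_2^4\le3D_\ell^2s^4,\qquad
D_\ell s^2/n\le C\delta^2 .
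\]
The centered vectors $V_i=W_{i\ell}-\E W_{i\ell}$ thus have covariance $\Sigma\preceq s^2I$ and satisfy $\E\|V_i\|_2^4\le48D_\ell^2s^4$. For $S_\ell=t_\ell(Y,f)^2$, the terms in
\[
n^2S_\ell=\sum_i\|V_i\|_2^2+2\sum_{i<k}\langle V_i,V_k\rangle
\]
are uncorrelated. Therefore $\E S_\ell=\tr\Sigma/n\le C\delta^2$ and
\[
\Var S_\ell\le\frac{n\,\E\|V_1\|_2^4+2n^2\tr(\Sigma^2)}{n^4}
\le\Bigl(\frac{D_\ell s^2}n\Bigr)^2\Bigl(\frac{48}n+\frac2{D_\ell}\Bigr).
\]
As $D_\ell\le4^d\sqrt N\le4^dn$, this proves \eqref{eq:moments}, and \eqref{eq:max} follows.

Every $g\in\mathcal F_\beta(R)$ has $\|\theta_\ell(g)\|_2\le R2^{-\beta\ell}$, so $\sum_{\ell\ge K}\rho_\ell\|\theta_\ell(g)\|_2\le2RN^{-1/2}\le2R\delta$. Since $d_1$ is at most the $L^2$ distance and $(g_k)$ is dense, $\inf_kd_1(Y,g_k)\le d_1(Y,f)$. By \eqref{eq:duality} and \eqref{eq:sandwich},
\begin{align*}
d_1(\widehat f,f)&\le2d_1(Y,f)+\delta\le2\max_{\ell<K}\sqrt{S_\ell}+(4R+1)\delta,\\
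d_q(\widehat f,f)&\le K^{1-1/q}d_1(\widehat f,f)+4R\delta .
\end{align*}
With \eqref{eq:max}, this gives $\E_fd_q(\widehat f,f)^2\le C_{d,R}K^{3-2/q}/N$ for all $f\in\mathcal F_\beta(R)$ and all $q$, as required.

\begin{thebibliography}{99}

\bibitem[Acharya et~al.(2020)]{ACST}
J.~Acharya, C.~L. Canonne, Z.~Sun, and H.~Tyagi.
Unified lower bounds for interactive high-dimensional estimation under information constraints.
arXiv:2010.06562, 2020.

\bibitem[Albert et~al.(2024)]{Albert}
M.~Albert, J.~Chevallier, B.~Laurent, and O.~Sacko.
Minimax density estimation in the adversarial framework under local differential privacy.
arXiv:2403.18357, 2024.

\bibitem[Assouad(1983)]{Assouad}
P.~Assouad.
Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem[Bar-Yossef et~al.(2004)]{BJKS}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
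\emph{J. Comput. System Sci.}, 68(4):702--732, 2004.

\bibitem[Barnes et~al.(2020)]{BCO}
L.~P. Barnes, W.-N. Chen, and A.~\"Ozg\"ur.
Fisher information under local differential privacy.
arXiv:2005.10783, 2020.

\bibitem[Cormode et~al.(2018)]{CKS18}
G.~Cormode, T.~Kulkarni, and D.~Srivastava.
Marginal release under local differential privacy.
In \emph{SIGMOD}, 2018. arXiv:1711.02952.

\bibitem[Cormode et~al.(2019)]{CKS19}
G.~Cormode, T.~Kulkarni, and D.~Srivastava.
Answering range queries under local differential privacy.
\emph{Proc. VLDB Endow.}, 12(10), 2019. arXiv:1812.10942.

\bibitem[Ding et~al.(2017)]{Ding}
B.~Ding, J.~Kulkarni, and S.~Yekhanin.
Collecting telemetry data privately.
In \emph{Advances in Neural Information Processing Systems}, 2017. arXiv:1712.01524.

\bibitem[Duchi et~al.(2018)]{DJW}
J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright.
Minimax optimal procedures for locally private estimation.
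\emph{J. Amer. Statist. Assoc.}, 113(521):182--201, 2018.

\bibitem[Duchi and Rogers(2019)]{DR}
J.~Duchi and R.~Rogers.
Lower bounds for locally private estimation via communication complexity.
In \emph{Conference on Learning Theory}, 2019. arXiv:1902.00582.

\bibitem[Han et~al.(2018)]{HOW}
Y.~Han, A.~\"Ozg\"ur, and T.~Weissman.
Geometric lower bounds for distributed parameter estimation under communication constraints.
In \emph{Conference on Learning Theory}, 2018. arXiv:1802.08417.

\bibitem[Liu et~al.(2026)]{LCH}
Y.~Liu, X.~Chang, and Q.~Hu.
Sharp critical rates for locally private distribution estimation.
arXiv:2611.01289, 2026.

\bibitem[Warner(1965)]{Warner}
S.~L. Warner.
Randomized response: a survey technique for eliminating evasive answer bias.
\emph{J. Amer. Statist. Assoc.}, 60(309):63--69, 1965.

\end{thebibliography}

\end{document}
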